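\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Discrete fractional integrals and rescaling]{On Discrete Fractional Integral Operators and\\ a Rescaling of Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of $\ell^p\to\ell^q$ bounds, including the critical line, for the discrete fractional integral along $k$-th powers. The main step compares the average over $m\le N$ with the average over the multiples of one prime. It needs no Gauss sums, no oscillatory integrals and no singular Radon transforms. We recover every exponent reached by the proof of Pierce's main theorem of 2010, and the whole statement of that theorem for $k\le 3$. For $k\ge4$ the statement includes further exponents, which its original proof does not reach. We obtain all of these too, but only by quoting the deep counting theorem of Davidson and Wooley on which the recent proof of Huang and Yu also rests.
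\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$ and a real number $0<\lam<1$. For finitely supported $f:\Z\to\C$ put
\[ I_{k,\lam}f(n)=\sum_{m\ge1} m^{-\lam}f(n-m^k). \]
The problem is to find the exponents $1\le p,q\le\infty$ for which $\|I_{k,\lam}f\|_{\ell^q}\le C\|f\|_{\ell^p}$. The expected answer goes back to Stein and Wainger \cite{SW1} and was formulated by Pierce \cite{Pie}. Here $q'$ is the exponent conjugate to $q$.

\begin{conjecture}\label{conj}
The operator $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ exactly when
\begin{itemize}
\item[(i)] $1/q\le 1/p-(1-\lam)/k$,
\item[(ii)] $\min(1/p,1/q')>1-\lam$.
\end{itemize}
\end{conjecture}

Simple examples show that both conditions are needed, so only sufficiency is at issue. The case $k=1$ is classical, and the case $k=2$ was settled in \cite{SW1,SW2,Obe,IW}. The main theorem of Pierce \cite[Theorem 1]{Pie} asserts the conjecture for $\lam_k<\lam<1$, where $(1-\lam_k)^{-1}$ is the least of
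\begin{equation}\label{three}
2^{k-1}+1,\qquad \frac{4(k-1)^2\log(k-1)+1}{1-(k-1)^{-2}},\qquad \Big(\frac32+o(1)\Big)k^2\log k .
\end{equation}
Her proof applies the circle method to the multiplier, using Gauss sums, oscillatory integrals and the Weyl sum estimates of Weyl, Vinogradov and Wooley. A Lorentz space lemma then gives the exponents with $p\le2\le q$. Finally these are interpolated with the theorem of Ionescu and Wainger \cite{IW}, which concerns $p=q$ and $\Re\lam=1$.

This last step yields less than is asserted. If the interpolation puts weight $\theta$ on the first family of bounds, then $1-\lam<\theta(1-\lam_k)$, while $\min(1/p,1/q')\ge\theta/2$. The argument therefore proves the theorem with (ii) replaced by
\begin{equation}\label{reached}
\min(1/p,1/q')>\frac{1-\lam}{2(1-\lam_k)} .
\end{equation}
For $k\ge2$ this omits a piece at each end of the critical segment, by which we mean the set of exponents satisfying (ii) with equality in (i).

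Han, Kova\v{c}, Lacey, Madrid and Yang \cite{HKLMY} later used the sharp form of Vinogradov's mean value theorem to bound the associated finite averages, and deduced bounds for $I_{k,\lam}$ with strict inequality in (i). Very recently Huang and Yu obtained the whole conjecture, together with weak-type endpoints, for $k=3$ in \cite{HY3} and for $k\ge4$ in \cite{HY4}. They first prove an incidence bound with a loss of $N^\ep$, and then remove the loss by a major arc analysis of Gauss sums. For $k\ge4$ their incidence bound rests on a theorem of Davidson and Wooley \cite{DW}, which in turn rests on a recently announced proof of the weak Bombieri--Lang conjecture.

We too start from a bound with a small loss, but we remove the loss without estimating any main term. The multiples of a prime $\varpi$ form a dilated copy of the same problem at scale $N/\varpi$. For a suitable $\varpi$, the best constant at scale $N$ exceeds the one at scale $N/\varpi$ by at most a negative power of $N$, and these increments are summable.

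\subsection{Summary of results}
For $r\ge2k$ consider the condition
\[ \text{(ii$_r$)}\qquad 1-\lam<\frac kr \quad\text{and}\quad \min(1/p,1/q')>\frac r{2k}(1-\lam), \]
which becomes less restrictive as $r$ decreases. For $r=k/(1-\lam_k)$ it is the range \eqref{reached} with $\lam>\lam_k$. For $r=2k$ it is (ii) with $\lam>1/2$. Theorems \ref{thm1}--\ref{thm3} show that (i) and (ii$_r$) imply boundedness for the following values of $r$:
\begin{itemize}
\item[(1)] $r=\max(2k,\,3\cdot2^{k-2})$, which equals $2k$ when $k\le3$;
\item[(2)] $r=2k^3$;
\item[(3)] $r=2k$ for $k\ge4$, granted the theorem of Davidson and Wooley.
\end{itemize}

The proofs of (1) and (2) quote nothing deeper than the divisor bound, Dirichlet's approximation theorem and Bertrand's postulate. The value in (1) is at most $k(2^{k-1}+1)$. For $k\ge4$, the number $2k^2$ is smaller than the second entry of \eqref{three} and than $\frac32k^2\log k$. Hence (1) and (2) contain everything reached by Pierce's proof, and (1) contains her full statement for $k\le3$.

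Result (3) gives her full statement for $k\ge4$, by a shorter route than that of \cite{HY4}. It uses the same deep input, however. \emph{For $k\ge4$ we have not found a self-contained proof at the two ends of the critical segment.} We also do not treat $\lam\le1/2$, which is covered by \cite{HY3,HY4} but lies outside Pierce's theorem.

\subsection{Outline of the paper}
Section \ref{sec_prelim} reduces the problem to one inequality for finite averages. Section \ref{sec_rescale} shows that a small loss in this inequality is harmless. Section \ref{sec_loss} proves the inequality with a small loss in the cases (1) and (2), and Section \ref{sec_ends} does so in the case (3).

The rescaling of Section \ref{sec_rescale} is the one step for which we know no earlier source. It is related to the sampling principle of Magyar, Stein and Wainger \cite{MSW}, and to the use of the fibres of $\al\mapsto m^k\al$ by Chow and Dietmann \cite{CD}. The other ingredients are known, and are credited where they appear.

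We write $e(x)=e^{2\pi ix}$ and $\hat f(\al)=\sum_nf(n)e(-n\al)$, and $\|x\|$ is the distance from $x$ to $\Z$. Implied constants may depend on $k$, on $\ep>0$ and on fixed exponents, but never on $N$ or on the sets and functions involved.

\section{Preliminaries}\label{sec_prelim}
For real $N\ge1$ define an average and its multiplier by
\[ A_Nf(n)=\frac1N\sum_{1\le m\le N}f(n-m^k),\qquad S_N(\al)=\frac1N\sum_{1\le m\le N}e(-\al m^k). \]
For a finite nonempty set $E\subset\Z$, define $\rho_N(E)\in[0,1]$ by
\begin{equation}\label{rho}
\rho_N(E)^2=\sup\Big\{\int_0^1|S_N|^2|\hat g|^2\,d\al:\ \operatorname{supp}g\subset E,\ \|g\|_2=1\Big\}.
\end{equation}
By Plancherel's theorem and duality, $\rho_N(E)$ is the norm of $A_N$ from $\ell^2(E)$ to $\ell^2(\Z)$, and also from $\ell^2(\Z)$ to $\ell^2(E)$. We say that \emph{Property $P(r,\eta)$} holds if
\[ \rho_N(E)^r\ll N^{\eta-k}|E|\qquad\text{for all $N$ and $E$.} \]

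\begin{lemma}\label{lem_op}
Suppose that $P(r,0)$ holds. Then $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ under the conditions \emph{(i)} and \emph{(ii$_r$)}.
\end{lemma}

The proof sums over scales in the manner of Bourgain \cite{Bou}, and then passes from sets to functions in a standard way, as in \cite[\S4]{HY4}. Put $t=1-\lam$. Let $E,F$ be finite nonempty sets, and let $a$ and $b$ be the smaller and the larger of their sizes. Trivially $\langle A_N\one_E,\one_F\rangle\le a$. Applying $P(r,0)$ to the smaller set gives
\[ \langle A_N\one_E,\one_F\rangle\ll (a/N^k)^{1/r}(ab)^{1/2}=a\,(M/N)^{k/r},\qquad\text{where } M^k=a\,(b/a)^{r/2}. \]
For $f\ge0$ we have $I_{k,\lam}f\le2\sum_N N^tA_Nf$, with $N$ running over $1,2,4,\dots$. Since $0<t<k/r$, summing two geometric series gives
\[ \langle I_{k,\lam}\one_E,\one_F\rangle\ll aM^t=a^{1+t/k}(b/a)^{rt/(2k)}. \]
Condition (i) says that $1/p+1/q'\ge1+t/k$. By (ii$_r$), the number $\gamma=\min(1/p,1/q')-rt/(2k)$ is positive. Therefore
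\begin{equation}\label{sets}
\langle I_{k,\lam}\one_E,\one_F\rangle\ll (a/b)^{\gamma}\,|E|^{1/p}|F|^{1/q'} .
\end{equation}

Now let $f,g\ge0$ be finitely supported. List the integers as $n_1,n_2,\dots$ so that $f(n_l)$ is nonincreasing, and put $E_i=\{n_l:2^i\le l<2^{i+1}\}$ and $u_i=2^{i/p}f(n_{2^i})$. Then $f\le\sum_{i\ge0}u_i|E_i|^{-1/p}\one_{E_i}$ and $\|u\|_p\ll\|f\|_p$. In the same way $g\le\sum_{j\ge0}v_j|F_j|^{-1/q'}\one_{F_j}$, with $|F_j|=2^j$ and $\|v\|_{q'}\ll\|g\|_{q'}$. By \eqref{sets}, H\"older's inequality and $q'\le p'$,
\[ \langle I_{k,\lam}f,g\rangle\ll\sum_{i,j}2^{-\gamma|i-j|}u_iv_j\ll\|u\|_p\|v\|_{p'}\ll\|f\|_p\|g\|_{q'}. \]
The lemma follows by positivity and duality.

\section{Removing a loss via rescaling}\label{sec_rescale}
In this section $k\ge2$ and $\sigma=2^{-k-2}$. Our aim is the following.

\begin{prop}\label{prop_remove}
Let $r>r_0\ge2$ and $\eta=\sigma(r-r_0)/2$. Then $P(r_0,\eta)$ implies $P(r,0)$.
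\end{prop}

\subsection{Differencing}
We recall Weyl's process (see \cite[Chapter 2]{Vau}). For $\mathbf h\in\Z^j$, let $\Delta_{\mathbf h}(m)$ be the result of taking forward differences of $m^k$ with steps $h_1,\dots,h_j$. For $j<k$ it is $h_1\cdots h_j$ times an integer polynomial in $m$ and $\mathbf h$, whose leading term in $m$ is $\frac{k!}{(k-j)!}m^{k-j}$. Define intervals by $J(\emptyset)=[1,N]$ and $J(\mathbf h,h)=J(\mathbf h)\cap(J(\mathbf h)-h)$, and put
\[ T(\mathbf h)=\sum_{m\in J(\mathbf h)}e(-\al\Delta_{\mathbf h}(m)). \]
Then $|T(\mathbf h)|^2=\sum_{|h|\le N}T(\mathbf h,h)$. Repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{weyl}
|S_N(\al)|^{2^j}\ll N^{-j-1}\sum_{|h_1|,\dots,|h_j|\le N}T(\mathbf h)\qquad(1\le j\le k-1),
\end{equation}
where the right side is real and nonnegative.

\subsection{The multiples of a prime}
Let $N$ be large and put $Q=N^{1/4}$. Fix a prime $\varpi\in(Q,2Q]$. Let $\M\subset\R/\Z$ be the set of $\al$ such that $|\al-u/d|\le Q/N^k$ for some integers $u$ and $1\le d\le Q$.

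\begin{lemma}\label{lem_compare}
The set $\M$ is disjoint from $\M+b/\varpi^k$ for every integer $b$ not divisible by $\varpi^k$. Moreover, uniformly in $\al$,
\begin{equation}\label{compare}
|S_N(\al)-\one_\M(\al)\,S_{N/\varpi}(\varpi^k\al)|\ll N^{-\sigma}.
\end{equation}
\end{lemma}

If $d,d'\le Q$ then $\varpi\nmid dd'$, so $u/d-u'/d'-b/\varpi^k$ is not an integer. Its distance from $\Z$ is thus at least $Q^{-2}(2Q)^{-k}$. This exceeds $2Q/N^k$ for large $N$, which proves the first claim.

Suppose that $\al\in\M$, say $\al=u/d+\beta$ with $d\le Q$ and $|\beta|\le Q/N^k$. The difference in \eqref{compare} is
\[ \frac1N\sum_{1\le m\le N}w(m)e(-\beta m^k),\qquad w(m)=(1-\varpi\one_{\varpi\mid m})\,e(-um^k/d). \]
The two factors of $w$ have the coprime periods $\varpi$ and $d$, and the first has mean zero. Hence $w$ sums to zero over a period $\varpi d$, and all its partial sums are $O(\varpi d)=O(Q^2)$. The function $e(-\beta m^k)$ has total variation $O(Q)$ on $[1,N]$. By partial summation the difference is $O(Q^3/N)=O(N^{-1/4})$.

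For $\al\notin\M$, the bound \eqref{compare} is a weak case of Weyl's inequality, which we prove. Dirichlet's theorem gives a reduced fraction $u/d$ with $d\le N^k/Q$ and $|\al-u/d|\le Q/(dN^k)\le d^{-2}$. Necessarily $d>Q$. Take $j=k-1$ in \eqref{weyl}, so that $T(\mathbf h)$ is a geometric sum with frequency $k!h_1\cdots h_{k-1}\al$. Separating the terms in which some $h_i$ vanishes, and using the divisor bound, we get
\[ |S_N(\al)|^{2^{k-1}}\ll N^{-1}+N^{\ep-k}\sum_{1\le n\le k!N^{k-1}}\min(N,\|n\al\|^{-1}). \]
As $n$ runs over an interval of length $d/2$, the points $n\al$ are $1/(2d)$-separated modulo $1$, so they contribute $O(N+d\log d)$ to the sum. The right side is therefore
\[ \ll N^{-1}+N^{2\ep-k}(N^{k-1}/d+1)(N+d)\ll N^{2\ep}/Q. \]
Taking $\ep=1/16$ gives $|S_N(\al)|\ll N^{-\sigma}$, and the lemma is proved.

\subsection{The induction on scales}
We now prove Proposition \ref{prop_remove}. Let $C(N)\le N^{k/r}$ be the least constant such that
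\[ \rho_N(E)\le C(N)\,x^{1/r}\quad\text{for all $E$},\qquad\text{where } x=|E|/N^k. \]
We must show that $C(N)$ is bounded. If $x^{1/r}\le N^{-\sigma/2}$, then the hypothesis gives
\[ \rho_N(E)^{r_0}\ll N^\eta x^{(r-r_0)/r}x^{r_0/r}\le x^{r_0/r}. \]
So in this case $\rho_N(E)\le C_0x^{1/r}$, with $C_0$ independent of $N$.

For the remaining sets we rescale. Let $N$ be large and write $L=\varpi^k$. Given $f$ with $\|f\|_2=1$, define $\phi$ by $\hat\phi=\one_\M\hat f$, and put
\[ B\phi(n)=\frac\varpi N\sum_{1\le m\le N/\varpi}\phi(n-Lm^k). \]
By \eqref{compare} and Plancherel's theorem, $\|A_Nf-B\phi\|_2\ll N^{-\sigma}$.

For $0\le c<L$ put $\phi_c(n)=\phi(c+Ln)$ and $E_c=\{n:c+Ln\in E\}$. Then $B\phi(c+Ln)=A_{N/\varpi}\phi_c(n)$. If $L\nmid b$, the disjointness in Lemma \ref{lem_compare} gives
\[ \sum_n|\phi(n)|^2e(bn/L)=\int_0^1\hat\phi(\al-b/L)\overline{\hat\phi(\al)}\,d\al=0. \]
Thus $|\phi|^2$ is exactly equidistributed among the classes modulo $L$, and $\|\phi_c\|_2^2\le1/L$ for every $c$. Since $y\mapsto y^{2/r}$ is concave,
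\begin{align*}
\|B\phi\|_{\ell^2(E)}^2=\sum_c\|A_{N/\varpi}\phi_c\|_{\ell^2(E_c)}^2
&\le C(N/\varpi)^2\,\frac1L\sum_c\Big(\frac{L|E_c|}{N^k}\Big)^{2/r}\\
&\le C(N/\varpi)^2x^{2/r}.
\end{align*}
Hence $\rho_N(E)\le C(N/\varpi)x^{1/r}+O(N^{-\sigma})$. When $x^{1/r}>N^{-\sigma/2}$, the error term is $O(N^{-\sigma/2}x^{1/r})$. Combining the two cases, we find constants $C_1,N_0$ such that
\[ C(N)\le\max\big(C_0,\ C(N/\varpi)+C_1N^{-\sigma/2}\big)\qquad(N\ge N_0). \]
Each use of this inequality at least halves the scale, so
\[ C(N)\le\max(C_0,N_0^{k/r})+C_1\sum_{i\ge0}2^{-i\sigma/2}. \]
This proves the proposition.

The inequalities in (ii$_r$) are strict, so they persist when $r$ is increased slightly. Lemma \ref{lem_op} and Proposition \ref{prop_remove} therefore have the following consequence.

\begin{prop}\label{prop_eps}
Let $k\ge2$ and $r\ge2k$. If $P(r,\ep)$ holds for every $\ep>0$, then $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ under the conditions \emph{(i)} and \emph{(ii$_r$)}.
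\end{prop}

\section{Bounds with a small loss}\label{sec_loss}
Let $g$ be as in \eqref{rho}. Then $|\hat g|^2d\al$ is a probability measure, and $|\hat g|^2\le\|g\|_1^2\le|E|$. By Jensen's inequality, for every integer $s\ge1$,
\begin{equation}\label{jensen}
\rho_N(E)^{2s}\le\sup_g\int_0^1|S_N|^{2s}|\hat g|^2\,d\al\le|E|\int_0^1|S_N|^{2s}\,d\al .
\end{equation}
For $k=1$, the choice $s=1$ already gives $P(2,0)$. From now on $k\ge2$.

\subsection{Property $P(r,\eta)$ for $k$ small}
We use a device of Davenport \cite{Dav}; see also \cite{KW,HY3}. Let $1\le j\le k-1$. The sum in \eqref{weyl} equals $\sum_nc(n)e(-n\al)$, where $c(n)$ counts the solutions of $\Delta_{\mathbf h}(m)=n$ in the range of summation.

If $n=0$, then either some $h_i$ vanishes or $m$ is a root of a nonzero polynomial determined by $\mathbf h$. Hence $c(0)\ll N^j$. If $n\ne0$, then each $h_i$ divides $n$, and $\mathbf h$ leaves at most $k$ choices for $m$. Hence $c(n)\ll N^\ep$.

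The Fourier coefficients of $|\hat g|^2$ have absolute sum at most $|E|$, and the constant one equals $1$. Writing $\rho=\rho_N(E)$, we deduce from \eqref{weyl} and the first inequality in \eqref{jensen} that
\begin{equation}\label{dav}
\rho^{2^j}\ll N^{-1}+N^{\ep-j-1}|E|\qquad(1\le j\le k-1).
\end{equation}

Now let $j$ be the largest integer in $[0,k-1]$ with $N^j\le|E|$. Then \eqref{dav} gives
\[ \rho^{2^j}\ll N^{\ep-j-1}|E|\quad\text{if }j\ge1,\qquad\qquad \rho^{2^{j+1}}\ll N^{\ep-1}\quad\text{if }j\le k-2. \]
If $j=0$, the second bound yields $\rho^{2k}\ll N^{k\ep-k}$. If $j\ge1$, multiply the first bound by the $i$-th power of the second, where $i=k-1-j$. This yields
\[ \rho^{2^{k-1-i}(2i+1)}\ll N^{k\ep-k}|E|. \]
Since $\rho\le1$ and $2^{-i}(2i+1)\le3/2$, Property $P(r,\ep)$ holds for every $\ep>0$ with $r=\max(2k,3\cdot2^{k-2})$. Proposition \ref{prop_eps}, or Lemma \ref{lem_op} when $k=1$, now gives our first result.

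\begin{thm}\label{thm1}
Let $k\ge1$ and $r=\max(2k,3\cdot2^{k-2})$. Then $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ under the conditions \emph{(i)} and \emph{(ii$_r$)}. In particular, Conjecture \ref{conj} holds for $k\le3$ and $1/2<\lam<1$.
\end{thm}

\subsection{Property $P(r,\eta)$ for $k$ large}
Here the classical form of Vinogradov's mean value theorem is enough. We include the proof of Linnik and Karatsuba (see \cite[Chapter 5]{Vau}). Let $D=k(k+1)/2$, and let $J_s(X)$ count the integer solutions of
\[ \sum_{i=1}^s(x_i^j-y_i^j)=0\quad(1\le j\le k),\qquad 1\le x_i,y_i\le X. \]
Thus $J_s(X)=\int_{[0,1]^k}|G|^{2s}$, where $G(\boldsymbol\al)=\sum_{1\le x\le X}e(\al_1x+\dots+\al_kx^k)$. This integral also bounds the number of solutions when the zeros on the right are replaced by arbitrary integers.

\begin{lemma}\label{lem_vin}
For each integer $l\ge0$ we have $J_{kl}(X)\ll_l X^{2kl-D+\eta_l}$, where $\eta_l=D(1-1/k)^l$.
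\end{lemma}

The case $l=0$ is trivial. Assume the bound for $s=kl$, let $X$ be large, and write $J=J_{s+k}(X)$. By H\"older's inequality, the number of solutions in which two of $x_1,\dots,x_k$ or two of $y_1,\dots,y_k$ coincide is at most
\[ k^2\int|G(2\boldsymbol\al)|\,|G(\boldsymbol\al)|^{2s+2k-2}\,d\boldsymbol\al\le k^2J^{1-1/(2s+2k)}\le J/2. \]
For any other solution, $\prod_{i<i'\le k}|x_i-x_{i'}||y_i-y_{i'}|$ is a positive integer below $X^{k^2}$. It therefore fails to be divisible by one of the first $k^3$ primes exceeding $X^{1/k}$. By Bertrand's postulate these primes are $O(X^{1/k})$. For one of them, say $\varpi$, we obtain
\[ J\ll\int|G^*|^2|G|^{2s}\le\varpi^{2s}\max_{-\varpi<c\le0}\int|G^*|^2|G_c|^{2s}. \]
Here $G^*$ is the part of the expansion of $G^k$ in which the $k$ variables are distinct modulo $\varpi$, and $G_c$ is the part of $G$ with $x\equiv c\pmod\varpi$. The second step is H\"older's inequality.

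The system is unchanged when $c$ is subtracted from every variable. So the last integral is at most the number of solutions of
\[ \sum_{i=1}^k\big((x_i-c)^j-(y_i-c)^j\big)=\varpi^j\sum_{i=1}^s(z_i^j-w_i^j)\qquad(1\le j\le k), \]
with $1\le x_i,y_i\le X$, the $x_i$ distinct modulo $\varpi$, and $1\le z_i,w_i\le X/\varpi+1$.

There are at most $X^k$ choices for the $y_i$. These fix the $j$-th power sum of the $x_i-c$ modulo $\varpi^j$, which leaves $\varpi^{k(k-1)/2}$ possibilities for the $k$ power sums modulo $\varpi^k$. Since $\varpi>k$, Newton's identities show that each possibility determines the polynomial $\prod_i(Y-x_i)$ modulo $\varpi^k$. Its roots are distinct modulo $\varpi$ and $\varpi^k>X$, so it has just $k$ zeros modulo $\varpi^k$ in $[1,X]$. This leaves at most $k!$ choices for the $x_i$. Finally there are at most $J_s(X/\varpi+1)$ choices for the $z_i,w_i$. Altogether
\[ J\ll X^k\varpi^{2s+k(k-1)/2}\big(X^{1-1/k}\big)^{2s-D+\eta_l}\ll X^{2(s+k)-D+(1-1/k)\eta_l}, \]
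which completes the induction.

Now take $s=kl$. In the equation $\sum_{i\le s}(x_i^k-y_i^k)=0$ with variables in $[1,N]$, the sums $\sum_i(x_i^j-y_i^j)$ for $j<k$ take $O(N^{D-k})$ sets of values. Hence
\[ \int_0^1|S_N|^{2s}\,d\al\ll N^{D-k-2s}J_s(N)\ll N^{\eta_l-k}, \]
and \eqref{jensen} gives $P(2kl,\eta_l)$. Choose $l=k^2-k$, $r_0=2kl$ and $r=2k^3$. For $k\ge8$,
\[ \eta_l\le k^2e^{1-k}\le k^22^{-k-2}=\sigma(r-r_0)/2, \]
so Proposition \ref{prop_remove} gives $P(2k^3,0)$. We apply Lemma \ref{lem_op}, and note that Theorem \ref{thm1} is stronger when $k\le7$.

\begin{thm}\label{thm2}
Let $k\ge1$ and $r=2k^3$. Then $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ under the conditions \emph{(i)} and \emph{(ii$_r$)}.
\end{thm}

If one quotes the sharp bound $J_D(X)\ll X^{D+\ep}$ of \cite{BDG,Woo} in place of Lemma \ref{lem_vin}, then Proposition \ref{prop_eps} allows $r=k(k+1)$.

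\section{The ends of the critical segment}\label{sec_ends}
To reach $r=2k$ for $k\ge4$ we need the following result of Davidson and Wooley \cite{DW}. We state it as in \cite[Theorem C]{HY4}. It comes from recent preprints, whose proofs we have not verified, and nothing above depends on it.

\begin{thmA}
Let $k\ge4$ and $\ep>0$. There is a nonzero polynomial $H\in\Q[X_1,\dots,X_k]$, depending only on $k$ and $\ep$, such that, uniformly in $N\ge1$ and $h\in\Z$, the equation
\[ m_1^k-m_2^k+\dots+(-1)^{k-1}m_k^k=h \]
has $O(N^\ep)$ integer solutions with $1\le m_i\le N$ and $H(m_1,\dots,m_k)\ne0$.
\end{thmA}

Following Huang and Yu, we count walks that avoid the zeros of $H$. We weight the walks by an eigenvector, instead of pruning the graph as they do.

Fix $N$ and $E$, and let $F=\{n-m^k:n\in E,\ 1\le m\le N\}$. Form a bipartite graph on disjoint copies of $E$ and $F$ by joining $n$ to $n-m^k$ with an edge labelled $m$. At each vertex there are at most $N$ edges, and their labels are distinct. The $E\times F$ adjacency matrix has nonnegative entries and norm $\Lambda=N\rho_N(E)$. Its top singular vectors give a function $v\ge0$ on the vertices, of unit $\ell^2$ norm on each side, with $\sum_{w\sim u}v(w)=\Lambda v(u)$ for every $u$.

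Give a walk $u_0,\dots,u_{2k}$ with $u_0\in E$ the weight $v(u_0)v(u_{2k})$. The total weight is $\Lambda^{2k}$. The labels of the walk satisfy
\[ u_0-u_{2k}=m_1^k-m_2^k+\dots-m_{2k}^k. \]

Consider first the walks with $H(m_1,\dots,m_k)\ne0$. Once the endpoints and the last $k$ labels are fixed, Theorem A leaves $O(N^\ep)$ of them. Their total weight is thus $\ll N^{k+\ep}(\sum_{u\in E}v(u))^2\le N^{k+\ep}|E|$.

For any other walk there is a least $j\le k$ such that $H(m_1,\dots,m_j,X_{j+1},\dots,X_k)$ vanishes identically. Given the earlier labels, this allows at most $\deg H$ values of $m_j$. We use the eigenvector equation on the steps before and after the $j$-th. The walks with a given $j$ then have total weight at most
\[ (\deg H)\,\Lambda^{2k-1}\sum_uv(u)\max_{w\sim u}v(w)\le(\deg H)\,\Lambda^{2k-1}N^{1/2}, \]
where $u$ runs over the side containing $u_{j-1}$. The last step follows from the Cauchy--Schwarz inequality, since $\sum_u\sum_{w\sim u}v(w)^2\le N$.

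We conclude that $\Lambda^{2k}\ll N^{k+\ep}|E|+\Lambda^{2k-1}N^{1/2}$. Whichever term dominates, $\Lambda^{2k}\ll N^{k+\ep}|E|$. This is $P(2k,\ep)$, and Proposition \ref{prop_eps} gives our last result.

\begin{thm}\label{thm3}
Let $k\ge4$, and assume Theorem A. Then for $1/2<\lam<1$ the operator $I_{k,\lam}$ is bounded from $\ell^p(\Z)$ to $\ell^q(\Z)$ under the conditions \emph{(i)} and \emph{(ii)}.
\end{thm}

We close by indicating why the ends of the segment are difficult, however near $\lam$ is to $1$. Let $N$ be an integer and let $E,F$ be as above, so that $I_{k,\lam}\one_F\ge N^{1-\lam}$ on $E$. Boundedness on the critical segment at $1/p=(1+\ep)(1-\lam)$ therefore forces
\[ |F|\gg N^{-\ep}\,|E|\,\big(N^k/|E|\big)^{1/k}\qquad\text{for every finite nonempty }E\subset\Z. \]
Property $P(r,0)$ gives this inequality with the exponent $2/r$ in place of $1/k$. Thus even the sharp form of Vinogradov's theorem, used through \eqref{jensen}, gives only about $2/k^2$. A self-contained proof of Pierce's full statement for $k\ge4$ would have to establish the exponent $1/k$.

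\end{document}
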